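\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{deflem}[subsection]{Lemma-Definition}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Jac}{Jac}
\def\ac{\overline{\rm ac}}
\def\one{{\mathbf 1}}
\def\AA{{\mathbb A}}
\def\LL{{\mathbb L}}
\def\ZZ{{\mathbb Z}}
\def\cC{{\mathscr C}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\IC{{\rm I}C}

\begin{document}

\title[Motivic integration by barycentric tilings]{Motivic integration in all residue field characteristics by barycentric tilings}
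\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Cluckers and Loeser constructed motivic integration with parameters in residue characteristic zero in \cite{CL08}, and in mixed characteristic with bounded ramification in \cite{CL}. The main result of \cite{CL} is that, under three axioms on the theory, nonnegative constructible motivic functions have a well defined integral. This integral satisfies the Fubini--Tonelli theorem and the change of variables formula, and it extends uniquely to a direct image functor (9.1, 10.3, 10.4 and 11.4 of \cite{CL}). We give a simpler proof of all of this, for the same theories and with values in the same semirings. Besides the axioms, we use only basic model theory and quantifier elimination for Presburger arithmetic.

To see where the difficulty lies, cut a ball into a definable family of smaller balls. Over a local field their volumes add up correctly, because Haar measure exists. Motivically this has to be proved, in a semiring where one can neither subtract nor pass to a limit, and the centers of the small balls may be conjugate points which cannot be named separately. In \cite{CL} one therefore compares two arbitrary decompositions. This is done by refining them and merging clusters of centers, until calculations from Section 9 of \cite{CL08} apply.

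Our tool is a class of decompositions, called tilings, which makes that analysis unnecessary. A tiling cuts the line around one center, then cuts each piece around one center, and so on finitely many times. Volumes add up for one cut, by a geometric series, and hence for every tiling. That there are enough tilings comes from a single inequality: a cut around the barycenter of a finite set makes, on each piece, a farthest point of the set irrelevant. The integral in one variable is then defined as for step functions on the real line.

The resulting integral gives every ball its volume, without reference to a center. This shortens Fubini's theorem. In \cite{CL} the variables are reversed by a case analysis which changes or inverts the center of a cell, following \cite{CCL10}; in \cite{CL08} this is done with bicells. We also invert the center, but never have to put the result back into the form of a cell, and what remains is the identity $\min(a,b)+\max(a,b)=a+b$. Finally, we define direct images as for measures, by $(f_!\varphi)(W)=\varphi(f^{-1}W)$. Functoriality is then formal, and different factorizations of $f$ are never compared.

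Several ingredients are borrowed. Averaging a finite set is a standard device, used in \cite{HK}, \cite{CL} and \cite{CHR}. Statement (\ref{control}) is what is called preparation in Hensel minimality \cite{CHR}, \cite{CHRV}. Summation over the value group follows \cite{D} and \cite{CL08}, and the facts on dimension are those of \cite{CLb}. The reduction of a change of variables to maps which move one coordinate is as in \cite{HK}, \cite{CL} and \cite{CLN}. Lemma \ref{lip}, needed only for direct images, is a variant of the piecewise Lipschitz theorems of \cite{CCL10}, \cite{CCL15} and \cite{CFL}; we obtain it without cells with Lipschitz centers. All these ingredients are proved below. For later developments see the survey \cite{C}. The recent integral of Stout and Vermeulen \cite{SV} also proceeds from one variable to several, but in equicharacteristic zero and with other semirings of values.

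The four results quoted above are \ref{general}, \ref{cov}, \ref{fubini} and \ref{direct} below. We do not revisit the applications to N\'eron models given in \cite{CL}.

\section{Theories and constructible functions}

\subsection{Notation}
A $(0,p,e)$-field is a Henselian valued field $K$ of characteristic zero with value group $\ZZ$, residue characteristic $p$ and a chosen uniformizer $\pi$, such that $\ord p=e$ if $p>0$. Let $\cO$ be its valuation ring and $R_m=\cO/\pi^m\cO$. Put $\ac_m(t)=\pi^{-\ord t}t \bmod \pi^m$ and $\ac_m(0)=0$. The language has the sort $K$ and the \emph{auxiliary} sorts $\ZZ$ and $R_m$. It contains the ring and Presburger languages, $\pi$, $\ord$, the $\ac_m$, the reductions between the $R_m$, and possibly more symbols. The letter $S$ always denotes a finite product of auxiliary sorts, and $R$ a finite product of residue rings.

The order of a tuple is the least order of its entries, with $\ord 0=\infty$. The ball of radius $\rho$ around $a$ is $B(a,\rho)=\{t\mid\ord(t-a)\geq\rho\}$. Put $\rv_N(t)=(\ord t,\ac_N t)$ and $\rv_N(0)=(0,0)$, so that
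\begin{equation}\label{rv}
\rv_N(t)=\rv_N(t')\iff \ord(t-t')\geq \ord t+N .
\end{equation}
A \emph{similarity} is a $C^1$ bijection $F$ between two balls such that $\ord F'$ is constant and $\ord(F(t)-F(t'))=\ord F'+\ord(t-t')$. It maps each subball onto a ball, adding $\ord F'$ to the radius.

\subsection{The axioms}
Let $\cT$ be a theory containing that of $(0,p,e)$-fields. A $\cT$-field is a $(0,p,e)$-field which is a model of $\cT$. We assume that one exists, and that the following hold in each model of $\cT$, for each finite set $A$ of parameters. Here $\Gamma$ is the value group.
\begin{itemize}
\item[(S)] Subsets of $\Gamma^r$ definable with parameters are Presburger definable with parameters from $\Gamma$. An $A$-definable subset of $R\times\Gamma^r$ is a finite union of products of $A$-definable subsets of $R$ and of $\Gamma^r$.
\item[(B)] Locally constant functions $K^\times\to K$ definable with parameters have finite image. For $A$-definable $W\subset K$ there are $N$ and $A$-definable maps $f:W\to S$ and $c:S\to K$ such that each nonempty $f^{-1}(s)$ is a fiber of $t\mapsto\rv_N(t-c(s))$.
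\item[(J)] For $A$-definable $F:K\to K$ there is an $A$-definable $f:K\to S$, each infinite fiber of which is a ball on which $F$ is constant or a similarity.
\end{itemize}
These are splitness, finite $b$-minimality and the Jacobian property of \cite[Section 3]{CL}, except that we omit the condition on angular components in the last one. The algebraic and analytic examples come from \cite{CLip}.

By a definable set we mean a definable subassignment, that is, a formula without parameters up to equivalence in all $\cT$-fields. We replace $\cT$ by the theory of all $\cT$-fields. This preserves the axioms, and makes equivalence in $\cT$-fields the same as equivalence in all models. We may thus argue in sufficiently saturated models and pass to families by compactness. Write $\cl(A)$ for the set of elements of $K$ which lie in a finite $A$-definable set.

\begin{lem}\label{closure}
One has $\cl(As)=\cl(A)$ for every auxiliary tuple $s$. Each $c\in\cl(A)$ is $As$-definable for some auxiliary tuple $s$ which is $Ac$-definable.
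\end{lem}
\begin{proof}
For the first claim we may assume that $s$ is a single element. An element of $\cl(As)$ is a root of a monic polynomial with coefficients $h_j(s)$, where the $h_j$ are $A$-definable functions. Each auxiliary sort is the image of $K^\times$ under a locally constant definable map, namely $\ord$, or reduction extended by zero outside $\cO$. By (B) the $h_j$ have finite image, so $h_j(s)\in\cl(A)$. For the second claim, apply (B) to a finite $A$-definable set containing $c$ and take $s=f(c)$.
\end{proof}

By saturation it follows that a definable family of finite subsets of $K$, indexed by auxiliary variables, has finite union.

\subsection{Constructible functions}
Let $\AA=\ZZ[\LL,\LL^{-1},((1-\LL^{-i})^{-1})_{i>0}]$. For a definable set $X$, consider $\AA$-valued functions on the points of $X$ in all $\cT$-fields. The ring $\cP(X)$ is generated by the constants and by $\alpha$ and $\LL^\alpha$ for definable $\alpha:X\to\ZZ$. The semiring $\cP_+(X)$ consists of those of its elements which are nonnegative at $\LL=q$ for all real $q>1$.

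The semiring $\cC_+(X)$ is the tensor product of \cite[7.1]{CL}. Explicitly, it is the commutative monoid generated by symbols $a\otimes[W]$, with $a\in\cP_+(X)$ and definable $W\subset X\times R$, subject to the following relations.
\begin{itemize}
\item[(R1)] The symbol is additive in $a$ and, for disjoint unions, in $W$; it is zero if $a=0$ or $W=\emptyset$. For definable $V\subset X$ one has $\one_Va\otimes[W]=a\otimes[W|_V]$.
\item[(R2)] It depends on $W$ only up to definable isomorphism over $X$.
\item[(R3)] If $W'$ is the preimage of $W$ under a reduction $R_{m+1}\to R_m$ in one coordinate, then $a\otimes[W']=a\otimes[W\times R_1]$. Moreover $(\LL-1)a\otimes[W]=a\otimes[W\times R_1^\times]$.
\end{itemize}
Multiplication comes from products of functions and fiber products of sets. There are evident pullbacks and extensions by zero, and identities can be checked on the pieces of a finite definable partition of $X$.

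We adjoin to $\cC_+(X)$ one element $\infty$, absorbing for addition, which records divergence somewhere on $X$. The other elements are called \emph{finite}. All sums, integrals and pullbacks of $\infty$ are $\infty$. In this way an identity between integrals includes the statement that one side converges if and only if the other does.

\section{Summation over the auxiliary sorts}

Call $a\in\cP_+(X\times\ZZ^r)$ \emph{summable} if $\sum_i a(x,i)$ converges at $\LL=q$, for every point $x$ and every $q>1$.

\begin{lem}\label{presburger}
If $a$ is summable, these sums are the values of a unique element $\sum_i a$ of $\cP_+(X)$.
\end{lem}
\begin{proof}
By induction we may take $r=1$. By (S) and Presburger quantifier elimination, the integer-valued definable functions occurring in $a$ are piecewise affine in $i$. Break points and constant terms can be chosen definably in $x$, since $\ZZ$ has a definable well-ordering. So, after a finite partition of $X$, we can cut $\ZZ$ into finitely many progressions $i=\alpha(x)+Nj$, $0\leq j<\beta(x)$, on which all these functions have the form $\gamma(x)+bj$. Here $N\neq0$ and $b$ are integers, and $\beta$ is definable or $\infty$. On such a progression
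$$a=\sum_{b,l}c_{b,l}(x)\,j^l\,\LL^{bj},\qquad c_{b,l}\in\cP(X).$$
If $\beta=\infty$, summability forces $c_{b,l}=0$ for $b\geq0$. The terms with $b\neq0$ are summed by the geometric series and its derivatives, whose denominators are units of $\AA$. Lastly, $\sum_{j<\beta}j^l$ is an integer-valued polynomial in $\beta$, say with denominator $D$. On each class of $\beta$ modulo $D$ it is a polynomial over $\ZZ$ in $\lfloor\beta/D\rfloor$, so it lies in $\cP(X)$.
\end{proof}

Let $S=R\times\ZZ^r$. Call a function on $X\times S$ \emph{elementary} if it has the form $a\otimes[U]$, where $a\in\cP_+(X\times\ZZ^r)$, $U\subset X\times R\times R'$, and $a(x,\cdot)=0$ whenever $U_x$ is empty.

\begin{deflem}\label{sum}
There is a unique additive map $\sum_s:\cC_+(X\times S)\to\cC_+(X)\cup\{\infty\}$ sending an elementary function $a\otimes[U]$ to $(\sum_i a)\otimes[U]$ if $a$ is summable, and to $\infty$ otherwise. It has the following properties.
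\begin{enumerate}
\item One has $\sum_{(s,s')}=\sum_s\sum_{s'}=\sum_{s'}\sum_s$.
\item A sum with finite value commutes with multiplication by $\cC_+(X)$ and with pullback along any $X'\to X$. For multiplication by a unit and for surjective $X'\to X$, finiteness need not be assumed.
\item For definable $\sigma:X\to S$ one has $\sum_s\one_{s=\sigma(x)}\varphi=\varphi(x,\sigma(x))$.
\end{enumerate}
\end{deflem}
\begin{proof}
By (S) and compactness, a definable subset of $X\times R\times\ZZ^r$ is a finite union of rectangles, that is, of fiber products over $X$ of subsets of $X\times R$ and of $X\times\ZZ^r$. This applies in particular to graphs of integer-valued functions. Given a symbol $a\otimes[W]$ with $W\subset X\times S\times R'$, we can therefore partition $X\times R\times R'$ into finitely many sets $U_j$ over which $a$ and $\one_W$ depend only on $(x,i)\in X\times\ZZ^r$. Let $a_j(x,i)$ be the value of $a\one_W$ over $U_j$, and zero if $U_{j,x}$ is empty. Then $a\otimes[W]=\sum_ja_j\otimes[U_j]$, with elementary terms. This proves uniqueness and prescribes a value for the symbol.

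By (R1) over $X$, this value does not change when the partition is refined. Hence it depends only on $a\one_W$, and does so additively; note that a sum of nonnegative functions is summable if and only if each term is. So (R1) is respected. For (R2) and (R3), cut $X\times S$ into rectangles over which $a$ depends only on $(x,i)$, while the sets and the isomorphism involved do not depend on $i$. Over each rectangle both sides are elementary, and their values are both $\infty$ or are identified by the same relation over $X$.

Properties (1) and (2) need only be checked on elementary functions, where they are properties of nonnegative real series. By (2), property (3) reduces to the evident case $\varphi=1$.
\end{proof}

\section{Integration over one valued field variable}

Consider a definable family of sets $E_x\subset K$, each a ball, a point or empty. Define $\vol E_x$ in $\cP_+(X)$ as $\LL^{-\rad E_x}$ for a ball, and as $0$ otherwise. Such families are stable under intersection.

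\begin{definition}
A \emph{tiling} over $X$ is a map $\beta=(\beta_1,\dots,\beta_k):X\times K\to S$ of the form
$$\beta_i(x,t)=\rv_{M_i}\bigl(t-c_i(x,\beta_1(x,t),\dots,\beta_{i-1}(x,t))\bigr),$$
with integers $M_i\geq1$ and definable functions $c_i$, the \emph{centers}. Its \emph{tiles} are the sets
\begin{equation}\label{tile}
B_{x,s}=\{t\mid\beta(x,t)=s\}=\bigcap_i\bigl(c_i(x,s_1,\dots,s_{i-1})+\rv_{M_i}^{-1}(s_i)\bigr).
\end{equation}
Let $X_\beta$ be the set of $(x,s)$ with $B_{x,s}\neq\emptyset$, and write $\beta^*$ for pullback along the surjection $X\times K\to X_\beta$.
\end{definition}

A nonempty tile equals the smallest of the $k$ sets in (\ref{tile}), whose index can be read off from $s$. The concatenation of two tilings is a tiling. We often omit $x$ from the notation.

\begin{lem}\label{volumes}
For every tiling and every family $E$ as above,
$$\sum_s\vol(E\cap B_s)=\vol E.$$
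\end{lem}
\begin{proof}
Summing over $s_k$, then over $s_{k-1}$, and so on, we reduce to $k=1$. After a translation, $\beta=\rv_M$. We may assume that $E$ is a ball, of radius $\rho$. If $0\in E$, then by (R3) the sum is
$$\Bigl(\sum_{z\geq\rho}\LL^{-z-M}\Bigr)\otimes[R_M^\times]=\frac{\LL^{-\rho-M}}{1-\LL^{-1}}\,(\LL-1)\LL^{M-1}=\LL^{-\rho}.$$
Otherwise the elements of $E$ have a common order $z$; put $j=\rho-z>0$. If $j\geq M$, then $E$ lies in one tile. If $j<M$, the tiles which meet $E$ lie in $E$ and are indexed by a fiber of $R_M\to R_j$. By (R3) the sum is $\LL^{M-j}\LL^{-z-M}=\LL^{-\rho}$.
\end{proof}

\begin{lem}\label{tiling}
Let finitely many definable sets $W\subset X\times K\times S'$ and functions $F:X\times K\times S'\to K$ be given. There is a tiling over $X$ \emph{adapted} to them: on each tile the fibers $W_{x,t}\subset S'$ do not depend on $t$, and on each tile which is a ball every $F(x,\cdot,s')$ is constant or a similarity.
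\end{lem}
\begin{proof}
By (J) and compactness there is a definable auxiliary-valued $f$ such that $F(x,\cdot,s')$ is constant or a similarity on every ball where $f(x,\cdot,s')$ is constant. Replacing $F$ by the graph of $f$, and concatenating, we need only treat one set $W$.

Apply (B) to the sets $W_{x,s'}\subset K$. By Lemma \ref{closure}, the centers obtained are finite in number and lie in $\cl(x)$. By compactness there are integers $N,k$ and a definable family of sets $C_x\subset K$, with at most $k$ elements each, such that
\begin{equation}\label{control}
\rv_N(t-c)=\rv_N(t'-c)\ \text{ for all }c\in C_x\quad\Longrightarrow\quad W_{x,t}=W_{x,t'}.
\end{equation}
Take all $M_i$ equal to $M=N+\ord(k!)$, and define the centers recursively. On a tile of $(\beta_1,\dots,\beta_{i-1})$, let $C_i$ be the set of those $c\in C_x$ for which $\rv_N(t-c)$ is not constant. Let $c_i$ be the barycenter of $C_i$, or $0$ if $C_i$ is empty.

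Suppose that $C_i$ has $n>0$ elements, and fix $t$ in that tile. Since $n(t-c_i)=\sum_{c\in C_i}(t-c)$, some $c\in C_i$ satisfies $\ord(t-c)\leq\ord(t-c_i)+\ord n$. For every $t'$ in the tile of $(\beta_1,\dots,\beta_i)$ containing $t$ we get
$$\ord(t-t')\ \geq\ \ord(t-c_i)+M\ \geq\ \ord(t-c)+N.$$
By (\ref{rv}), $c\notin C_{i+1}$. Hence $C_{k+1}$ is empty, and (\ref{control}) concludes.
\end{proof}

A constructible function on $X\times K$ is described by finitely many definable subsets of sets $X\times K\times S'$, namely the sets $W$ in its symbols and the graphs of the integer-valued functions which occur. For a tiling $\beta$ adapted to these, the function is $\beta^*\psi$ with $\psi\in\cC_+(X_\beta)$. Likewise a function on $X\times K\times S'$ comes from $X_\beta\times S'$. We then say that $\beta$ is adapted to the function.

\begin{deflem}\label{one}
For $\varphi=\beta^*\psi$ in $\cC_+(X\times K)$, the element
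$$\int\varphi\,dt:=\sum_s\psi(s)\vol B_s$$
of $\cC_+(X)\cup\{\infty\}$ depends only on $\varphi$.
\end{deflem}
\begin{proof}
Concatenating $\beta$ with another tiling does not change the value, since by Lemma \ref{volumes}
$$\sum_{s,s'}\psi(s)\vol(B_s\cap B'_{s'})=\sum_s\psi(s)\vol B_s.$$
An equality $\beta^*\psi=\beta'^*\psi'$ follows from finitely many instances of (R1)--(R3). Let $\gamma$ be the concatenation of $\beta$, $\beta'$ and a tiling adapted to all sets, integer-valued functions and isomorphisms in these instances. These data descend to $X_\gamma$. As $X\times K\to X_\gamma$ is surjective, they descend uniquely, nonnegative functions stay nonnegative, and the same relations hold. So $\psi$ and $\psi'$ have the same pullback to $X_\gamma$.
\end{proof}

The integral is additive. When finite, it commutes with multiplication by $\cC_+(X)$ and with pullback along $X'\to X$. Using adapted tilings, we see that it vanishes on functions supported on a set with finite fibers over $X$, and, by Lemma \ref{volumes}, that
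\begin{equation}\label{ball}
\int\one_E\,dt=\vol E\quad\text{for every definable family of balls }E.
\end{equation}

\section{General integration}

\begin{lem}\label{generic}
The operator $\cl$ has the exchange property. If $a\in K^n$ is $\cl$-independent over $A$, then every $A$-definable set containing $a$ is a neighborhood of $a$.
\end{lem}
\begin{proof}
We use Lemma \ref{closure} freely. Let $a\in K$ and $b\in\cl(Aa)\setminus\cl(A)$. Write $b=F(a)$, with $F$ definable over $A$ and auxiliary parameters, and consider the fiber through $a$ given by (J). It is infinite and $F$ is not constant on it, as otherwise $b\in\cl(A)$. So $F$ is injective on it, and $a\in\cl(Ab)$.

Now let $a=(a',a_n)\in W$ be independent. By (B), $W_{a'}$ contains a ball $B(a_n,\gamma)$. The set of $b$ with $B(a_n,\gamma)\subset W_b$ is definable over $Aa_n\gamma$, over which $a'$ is independent. By induction it is a neighborhood of $a'$.
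\end{proof}

\subsection{Null sets}
For $Y$ over $X$, the \emph{rank} of a point $y$ is the $\cl$-rank of its valued field coordinates over its image in $X$. Definable isomorphisms over $X$ preserve ranks. The \emph{relative dimension} of $Y$ is the largest rank of a point. By Lemma \ref{generic} and saturation, it is also the largest $d$ such that a coordinate projection of some fiber to $K^d$ has nonempty interior, which is the definition in \cite{CL}. A point of rank $d$ lies in a definable set of relative dimension $d$, given by formulas witnessing that its coordinates are algebraic over $d$ of them.

Let $Z=X\times K^n\times S$. A definable subset of $Z$ is \emph{null} if its relative dimension is less than $n$, and \emph{conull} if its complement is null. Let $Z\to X'$ be a coordinate projection over $X$. By additivity of rank, a set is null over $X$ if and only if its fibers over $X'$ are null outside a null subset of $X'$.

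\subsection{Iterated integrals}\label{iterated}
For an ordering $\omega$ of the coordinates of $K^n\times S$, let $I_\omega(\varphi)$ be the result of summing and integrating $\varphi\in\cC_+(Z)$ in that order. If $\varphi$ is supported on a null set, then the first step gives $\infty$ or a function supported on a null set. By induction $I_\omega(\varphi)$ is then $0$ or $\infty$. By additivity, all finite values of $I_\omega(\one_Y\varphi)$ with $Y$ conull therefore coincide. Let $\mu_\omega(\varphi)$ be this common value, or $\infty$ if there is none.

The map $\mu_\omega$ is additive and ignores null sets. When finite, it commutes with pullback in $X$ and with multiplication by $\cC_+(X)$, which is the projection formula.

Suppose that $\omega$ first runs through the fiber coordinates of $Z\to X'$ in an order $\omega''$, and then through those of $X'\to X$ in an order $\omega'$. Then
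\begin{equation}\label{blocks}
\mu_\omega(\varphi)=\mu_{\omega'}\bigl(\mu_{\omega''}(\one_Y\varphi)\bigr)
\end{equation}
for every conull $Y$ making the inner term finite, and $\mu_\omega(\varphi)=\infty$ if there is no such $Y$. The last assertion is clear. For (\ref{blocks}) we may remove a null set, and assume that $Y=Z$ and that $\psi=I_{\omega''}(\varphi)$ is finite. If $I_{\omega'}(\one_V\psi)$ is finite for a conull $V\subset X'$, then it equals $I_\omega(\one_V\varphi)$. Conversely, if $I_\omega(\one_{Y'}\varphi)$ is finite for a conull $Y'$, then $I_{\omega''}(\one_{Y'}\varphi)$ agrees with $\psi$ on the conull set over which $Y'$ has conull fibers. So if either side of (\ref{blocks}) is finite, the two are equal.

\begin{deflem}\label{general}
The map $\mu_\omega$ does not depend on $\omega$. We denote it by $\mu_{/X}$, and call $\varphi$ \emph{$X$-integrable} if $\mu_{/X}(\varphi)$ is finite. Functions on subsets of $Z$ are integrated after extension by zero.
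\end{deflem}
\begin{proof}
By (\ref{blocks}) it suffices to exchange two coordinates when there are no others. For two auxiliary coordinates this is \ref{sum}(1).

Next take $t\in K$ and an auxiliary coordinate $s'$. Write $\varphi=\beta^*\psi$ with $\psi$ on $X_\beta\times S'$. The tiles which are points form a null set, which can be made to contain any given null set by choice of $\beta$. Make $\psi$ zero on these tiles. On the others $\vol B_s$ is a unit, so by \ref{sum}(1) and (2) both iterated integrals equal $\sum_{s,s'}\psi(s,s')\vol B_s$.

Thus $\mu_\omega$ depends only on the order of the valued field coordinates. Given a definable $\sigma:Z\to S'$, we may then sum $\one_{\sigma=s}\varphi$ over $s\in S'$ either first or last, which gives
\begin{equation}\label{slice}
\mu_\omega(\varphi)=\sum_s\mu_\omega(\one_{\sigma=s}\,\varphi).
\end{equation}
Here the inner integral is relative to $X\times S'$, over which the null sets are the same as over $X$.

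Finally take two valued field coordinates $(u,t)$. Write $\varphi=\beta^*\psi$ for a tiling $\beta$ in $t$ over $X\times K$. Choose a tiling $\alpha$ in $u$ over $X$ adapted to $\psi$, to $(X\times K)_\beta$ and to the centers of $\beta$. Then $\varphi$ is a pullback along $(x,\alpha,\beta)$. By (\ref{slice}) and the projection formula, it remains to treat the characteristic functions of the nonempty fibers of $(\alpha,\beta)$. By (\ref{tile}) these fibers have the form
$$\{(u,t)\mid u\in B,\ t-c(u)\in D\}.$$
If $B$ or $D$ is a point, this set is null. Otherwise both are balls, and $c$ is constant on $B$ or a similarity from $B$ onto a ball $C$. By (\ref{ball}), integrating over $t$ first gives $\vol B\cdot\vol D$.

Now integrate over $u$ first. If $c$ is constant, the set is a product and the result is the same. If not, the section at $t$ is $c^{-1}(C\cap(t-D))$. It is nonempty exactly for $t$ in the ball $C+D$, of radius $\min(\rad C,\rad D)$, and it is then a ball of radius $\max(\rad C,\rad D)-\ord c'$. These two radii add up to $\rad B+\rad D$, so (\ref{ball}) again gives $\vol B\cdot\vol D$.
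\end{proof}

\subsection{Comparison}
This is the integral of \cite{CL}. For auxiliary variables the definitions are the same. In one variable, \cite[Section 8]{CL} writes $\varphi$ as a sum, over residue ring parameters $\eta$, of a definable family of step functions. Outside one point these have the form $\sum_ja_{\eta,j}\one_{B_{\eta,j}}$, with $a$ in $\cP_+$ and $B_{\eta,j}$ a ball of radius $j$. The integral is declared to be $\sum_{\eta,j}a_{\eta,j}\LL^{-j}$ if this converges. By \ref{general}, (\ref{slice}) and (\ref{ball}), that sum is $\mu_{/X}(\varphi)$.

Conversely, every $\varphi=\beta^*\psi$ has such a presentation. Write $\psi$ as a sum over $\eta$ of a function in $\cP_+$. Add to $\eta$ the index $i$ of the smallest set in (\ref{tile}), the angular part of $s_i$, and a label of the center $c_i$; for fixed $\eta$ there is then at most one tile of each radius. Labels exist because the centers form a finite set, which an adapted tiling embeds in some $R\times\ZZ^r$. The $\ZZ^r$-component can be replaced by its lexicographic position, and bounded integers are coded by zeros and ones in $R_1$.

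In several variables, \cite[9.1]{CL} iterates as in (\ref{blocks}), with the valued field variables first.

\section{Further properties}

\begin{theorem}[Fubini--Tonelli]\label{fubini}
Let $Z=X\times K^n\times S\to X'$ be a coordinate projection over $X$. A function $\varphi\in\cC_+(Z)$ is $X$-integrable if and only if there is a conull $Y\subset Z$ such that $\one_Y\varphi$ is $X'$-integrable and $\mu_{/X'}(\one_Y\varphi)$ is $X$-integrable. In that case
$$\mu_{/X}(\varphi)=\mu_{/X}\bigl(\mu_{/X'}(\one_Y\varphi)\bigr).$$
\end{theorem}
\begin{proof}
Combine (\ref{blocks}) and \ref{general}.
\end{proof}

\begin{lem}\label{diff}
If $a\in K^n$ is independent over $A$, every $A$-definable $G:K^n\to K$ is strictly differentiable at $a$. That is, for each $\gamma$ and all $b,b'$ near enough to $a$,
$$\ord\bigl(G(b')-G(b)-DG(a)(b'-b)\bigr)\geq\gamma+\ord(b'-b).$$
\end{lem}
\begin{proof}
By (J) the partial derivatives exist at $a$, hence near $a$ by Lemma \ref{generic}. Given $\gamma$, there is $\delta$ such that
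$$\ord\bigl(G(b+he_i)-G(b)-h\,\partial_iG(b)\bigr)\geq\gamma+\ord h\qquad(\ord h\geq\delta,\ 1\leq i\leq n)$$
holds for $b=a$. Since $a$ is independent over $A\gamma\delta$, it holds for all $b$ near $a$. For the same reason the $\partial_iG$ are bounded near $a$. Changing one coordinate at a time shows that $G$ is continuous at $a$. The same then applies to the $\partial_iG$, so we may replace $\partial_iG(b)$ by $\partial_iG(a)$ above. Changing one coordinate at a time now gives the claim.
\end{proof}

\begin{theorem}[Change of variables]\label{cov}
Let $F:Z\to Z'$ be a definable isomorphism over $X$ between subsets of $X\times K^n$. Its relative Jacobian $\Jac F$ exists and is nonzero outside a null set, and for all $\varphi\in\cC_+(Z')$,
$$\mu_{/X}(\varphi)=\mu_{/X}\bigl(\LL^{-\ord\Jac F}F^*\varphi\bigr).$$
In particular, one side is finite if and only if the other is.
\end{theorem}
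\begin{proof}
The map $F$ preserves ranks, hence null sets. By Lemma \ref{diff} the chain rule holds at points of rank $n$. So $\Jac F\neq0$ at such points, and the formula is stable under composition.

For $n=1$, take a tiling adapted to $Z$, $F$ and $F^*\varphi=\beta^*\psi$. Being injective, $F$ is a similarity on each ball $B_s\subset Z$. By (\ref{slice}) and (\ref{ball}), both sides equal $\sum_s\psi(s)\vol F(B_s)$, the sum being over the tiles in $Z$. By \ref{general}, the formula follows for maps which change only one coordinate, and it holds for permutations of coordinates.

In general, by compactness and additivity, it suffices to prove the formula on some definable set containing a given point $(x,t)$ of rank $n$. Both $t$ and $F(t)$ are bases of $\cl(xt)$ over $x$. By the Steinitz exchange lemma, after reordering the $t_j$, so is each
$$G_i(t)=(F_1(t),\dots,F_i(t),t_{i+1},\dots,t_n).$$
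By Lemma \ref{closure} there are definable maps $H_i$ and an auxiliary-valued $\sigma$ with $t=H_i(x,G_i(t),\sigma(x,t))$ for all $i$. Restrict to the definable set where these equations hold. By (\ref{slice}) we may work on the fibers of $\sigma$, which does not change the Jacobian at points of rank $n$. There the $G_i$ are injective, and $F$ is composed of a permutation and the maps $G_i\circ G_{i-1}^{-1}$, each of which changes one coordinate.
\end{proof}

\section{Direct image formalism}

Fix a definable set $\Lambda$. Sets, maps and dimensions are now taken over $\Lambda$. The distance between two points of a fiber is measured by the order of the difference of their valued field coordinates if their auxiliary coordinates agree, and by $-\infty$ otherwise. An \emph{isometry} is an isomorphism preserving this quantity in each fiber. To \emph{add parameters} to $Y$ is to replace it by the graph of a definable map $Y\to S$. A \emph{basic map} is a composition of isomorphisms of these two kinds and their inverses. A \emph{$d$-chart} of $Y$ is a basic map from $Y$ onto a subset of some $\Lambda\times K^d\times S$.

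\subsection{}\label{equiv}
To construct charts we need a mean value inequality. For $y,y'\in K^n$, write $y\equiv_Ay'$ if they satisfy the same formulas with parameters from $A$ and from the auxiliary sorts. Lemma \ref{tiling}, applied to each coordinate in turn, shows that the fibers $W_{x,y}$ of a definable $W\subset X\times K^n\times S$ depend only on $x$ and on a definable auxiliary-valued function of $(x,y)$. So $y\equiv_Ay'$ if and only if $\sigma(y)=\sigma(y')$ for all $A$-definable auxiliary-valued $\sigma$. A map $F$ is $1$-Lipschitz if $\ord(F(y)-F(y'))\geq\ord(y-y')$ for all $y,y'$ in its domain.

\begin{lem}\label{lip}
\begin{enumerate}
\item Each $y\in K^n$ equals $g(u)$, where $u$ is a subtuple of $y$ independent over $A$, and $g$ is definable over $A$ and auxiliary parameters and is $1$-Lipschitz near $u$.
\item Let $F:W\subset K^n\to K$ be $A$-definable and locally $1$-Lipschitz. If $y\equiv_Ay'$ lie in $W$, then $\ord(F(y)-F(y'))\geq\ord(y-y')$.
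\end{enumerate}
\end{lem}
\begin{proof}
Auxiliary parameters change neither ranks nor $\equiv_A$, so we allow them in all functions below.

(1) Write $y=h(v)$, with $v$ a basis among the coordinates of $y$. Choose a subtuple $u=h_I(v)$ of the same length for which the minor $\det Dh_I(v)$ has least order. This minor is nonzero, since one of the minors is $1$. By the chain rule, no entry of $u$ is then a function of an independent subtuple of the others. So $u$ is a basis, $y=g(u)$, and $Dh(v)=Dg(u)Dh_I(v)$. By Cramer's rule $Dg(u)$ has entries in $\cO$, and Lemma \ref{diff} concludes.

(2) We use induction on the rank of $y$ over $A$, for all $A$ and $F$ at once. In rank zero $y=y'$. Otherwise, by (1), we replace $F$ by $F\circ g$ on the set of points near which $g$ is $1$-Lipschitz with values in $W$. We may thus assume that $y=(u,t)$ is independent, with $t\in K$, and that $y'=(u',t')\neq y$.

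In a tiling adapted to $W$ and $F$, the tile $D$ containing $t$ is a ball on which $F(u,\cdot)$ is constant or a similarity, hence $1$-Lipschitz. Put $\rho=\ord(y-y')$ and $\varepsilon=\max(\rho,\rad D)$. Then $F(u,\cdot)$ is defined and $1$-Lipschitz on $B(t,\varepsilon)$. Since $y\equiv_Ay'$, so is $F(u',\cdot)$ on $B(t',\varepsilon)$. By induction and the ultrametric inequality, it suffices to find $z\in K$, $w\in B(t,\varepsilon)$ and $w'\in B(t',\varepsilon)$ with
$$(u,w)\equiv_{Az}(u',w')\quad\text{and}\quad w\in\cl(Azu).$$
The elements of $\cl(Au)$ and $\cl(Au')$ are the values $c(u)$ and $c(u')$ of definable functions $c$, and $\rv_N(t-c(u))=\rv_N(t'-c(u'))$ for all $c$ and $N$. If some $c(u)$ lies in $B(t,\varepsilon)$, take $z=0$, $w=c(u)$ and $w'=c(u')$.

Otherwise all the differences $\varepsilon-\ord(t-c(u))$ are positive. Choose $c$ making this difference a standard integer if possible, and $c=0$ if not. Put $z=t-c(u)$, $w=t$ and $w'=c(u')+z$. In the first case $\ord(w'-t')\geq\varepsilon+N$ for all $N$, by (\ref{rv}). In the second case $\varepsilon=\rho$, because otherwise the center of $D$ would have qualified, and so $\ord(w'-t')=\ord(t-t')\geq\varepsilon$. In both cases $w'\in B(t',\varepsilon)$ and
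$$\ord(w'-t')\geq\ord(t'-c')+N\quad\text{for all }c'\in\cl(Au')\text{ and all }N.$$
By (\ref{control}), $(u',w')\equiv_A(u',t')\equiv_A(u,w)$. The function $(u,t)\mapsto t-c(u)$ takes the value $z$ at both ends, so they are also equivalent over $Az$. Finally $w=c(u)+z$ lies in $\cl(Azu)$.
\end{proof}

\begin{cor}\label{charts}
Every $Y$ of relative dimension at most $d$ has a $d$-chart.
\end{cor}
\begin{proof}
Apply part (2) of Lemma \ref{lip} to the components of the map $g$ in part (1). It follows that, on each class of $\equiv_\lambda$ in a fiber $Y_\lambda$ with the auxiliary coordinates fixed, some projection to at most $d$ valued field coordinates is isometric. There are finitely many projections. By \ref{equiv} and compactness, the same holds on each fiber of $(\lambda,\sigma)$ for a single definable $\sigma:Y\to S$ which includes the auxiliary coordinates. Add $\sigma$ as parameters and use on each fiber the first projection that works, padded with zeros.
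\end{proof}

\subsection{Functions as measures}
Let $C^d_+(Y)$ consist of the functions in $\cC_+(Y)$ supported in dimension at most $d$, two being identified if they agree outside a set of dimension less than $d$. Given $\varphi\in C^d_+(Y)$, transport a representative through a $d$-chart of a set supporting it. Call $\varphi$ integrable if the result is $\Lambda$-integrable. In that case, for $T$ over $\Lambda$ and definable $W\subset T\times_\Lambda Y$, put
$$\varphi(W)=\mu_{/T}(\one_W\varphi)\in\cC_+(T),$$
computed in the chart.

Neither notion depends on the choices. Indeed, two charts differ by a basic map $g$; let $\sigma$ collect all auxiliary coordinates occurring in its factors. On each fiber of $(\lambda,\sigma)$, the map $g$ is an isometry between subsets of $K^d$. Outside a null set, $Dg$ and its inverse thus have entries in $\cO$, so $\ord\Jac g=0$. Now apply (\ref{slice}) and Theorem \ref{cov}.

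Let $\IC^d_+(Y)$ be the monoid of integrable elements and $\IC_+(Y)=\bigoplus_d\IC^d_+(Y)$, as in \cite[Section 11]{CL}. Extend $\varphi\mapsto\varphi(W)$ additively.

\begin{lem}\label{density}
An element $\varphi$ of $\IC_+(Y)$ is determined by the values $\varphi(W)$, for all $T$ and $W$.
\end{lem}
\begin{proof}
Let $\varphi$ and $\varphi'$ have the same values. Choose representatives of their components and fix $d$. Take a set of dimension at most $d$ supporting $\varphi_d$ and $\varphi'_d$, and remove a set of smaller dimension supporting all components of lower degree. On families of subsets of the remaining set $Y_d$, only the degree $d$ contributes.

We may assume that $Y_d\subset\Lambda\times K^d\times S$. By \ref{equiv}, the restrictions of $\varphi_d$ and $\varphi'_d$ to $Y_d$ are pullbacks along $(\lambda,\sigma)$, for some auxiliary-valued $\sigma$ on $Y_d$ which includes the coordinates in $S$. Let $T\subset Y_d$ consist of the points interior to their fiber. Its complement in $Y_d$ is null, by Lemma \ref{generic}. For $y\in T$ let $W_y$ be the product of $d$ balls of radius $\rho(y)$ around $y$, where $\rho(y)\geq0$ is least such that $W_y$ lies in the fiber. By the projection formula,
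$$\LL^{-d\rho}\varphi_d|_T=\varphi(W)=\varphi'(W)=\LL^{-d\rho}\varphi'_d|_T.$$
Since $\LL^{-d\rho}$ is a unit, $\varphi_d=\varphi'_d$ in $C^d_+(Y)$.
\end{proof}

\begin{theorem}\label{direct}
There is a unique functor $Y\mapsto\IC_+(Y)$, $f\mapsto f_!$, from definable sets over $\Lambda$ to commutative monoids, with the following properties for $f:Y\to Z$ and $\varphi\in\IC^d_+(Y)$.
\begin{itemize}
\item[\rm(M1)] If $f$ is a basic map, then $f_!\varphi=(f^{-1})^*\varphi$.
\item[\rm(M2)] If $f$ is an inclusion, then $f_!\varphi$ is the extension by zero.
\item[\rm(M3)] If $f:\Lambda\times K^d\times S\to Z=\Lambda\times K^{d'}\times S'$ is a coordinate projection, then $f_!\varphi$ is the class in degree $d'$ of $\mu_{/Z}(\varphi^0)$, for a $Z$-integrable representative $\varphi^0$ of $\varphi$.
\item[\rm(M4)] If $f$ is an isomorphism over $\Lambda\times S$ between subsets of $\Lambda\times K^d\times S$, then $f_!\varphi=(f^{-1})^*(\LL^{\ord\Jac f}\varphi)$.
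\end{itemize}
\end{theorem}
\begin{proof}
Call $\psi\in\IC_+(Z)$ an \emph{image} of $\varphi$ under $f$ if $\psi(W)=\varphi(f^{-1}W)$ for all $T$ and all $W\subset T\times_\Lambda Z$. By Lemma \ref{density} there is at most one image. Images are clearly compatible with sums and with composition. The formulas in (M1) and (M2) give images by definition. Those in (M3) and (M4) give images by (\ref{blocks}) and Theorem \ref{cov}, applied after base change to $T$. It remains to see that images always exist, and that (M1)--(M4) determine the functor.

Let $y$ be a point of rank $d$ in a set of dimension at most $d$ supporting $\varphi$, and let $d'$ be the rank of $f(y)$. Choose definable $Y_1\ni y$ and $Z_1\supset f(Y_1)$, of dimensions $d$ and $d'$. Through charts we may assume that $Y_1\subset\Lambda\times K^d\times S$, with coordinates $(t,s)$, and that there is an inclusion $\iota:Z_1\to\Lambda\times K^{d'}\times S'$. Write $f=(v,s')$. The tuple $v(y)$ is independent, so a subtuple $w$ of $t$ completes it to a basis at $y$. As in the proof of Theorem \ref{cov}, after shrinking $Y_1$ around $y$ and adding parameters, the map $(t,s)\mapsto(v,w,s)$ is injective and $s'$ is a subtuple of $s$. Thus $\iota\circ f|_{Y_1}$ is a map as in (M4), followed by an inclusion and a projection as in (M3).

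Consequently $\varphi|_{Y_1}$ has an image under $\iota\circ f$. This image is supported on $Z_1$, so it gives an image under $f$. Moreover, any functor satisfying (M1)--(M4) takes this value on $\varphi|_{Y_1}$, because extension by zero along $\iota$ is injective. By compactness, finitely many sets $Y_1$ cover the support of $\varphi$ up to dimension less than $d$. Making them disjoint and adding proves both existence and uniqueness.
\end{proof}

\end{document}
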